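# Exact low-bias transport through a superconducting quantum point contact with particle loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the DC current through a superconducting point contact with Markovian particle loss and determine its low-bias behavior to all orders in the tunneling. The zero-temperature conductance is an elementary function of the tunneling amplitude $\tau$ and the loss rate $\gamma$. In units of the conductance quantum, it diverges as $\tau/\gamma$ for weak loss and is negative for strong loss. At any transparency below one, weak loss produces a current peak at a voltage proportional to $\gamma$. The height of the peak stays finite as $\gamma\to0$, between 0.129 and 0.178 times the critical current. For weak tunneling, a sharp rise of the current near zero bias follows from single-particle tunneling with a nonthermal distribution and does not require multiple Andreev reflections.

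## I. Introduction

Particle loss is usually expected to suppress coherent transport, especially processes of high order. A voltage-biased contact between two superconductors tests this expectation. Below the gap $\Delta$, its DC current is carried by multiple Andreev reflections (MAR) [1–4], whose order grows as $\Delta/V$. Unless the contact is perfectly transparent, the zero-temperature current is therefore exponentially small at low voltage $V$. Such contacts have been realized with cold atoms [5], also with a controlled local loss [6].

Visuri *et al.* [7] computed the current of a lossy contact by numerically inverting a truncated Keldysh action. They found that loss enhances the low-bias current, that the enhancement is nonmonotonic in the loss rate, and that a step appears near $V=0$ for weak tunneling. A golden-rule formula with the broadened density of states missed this step. They attributed it to low-order MAR, while noting that a full microscopic picture was lacking. The size and the voltage scale of the enhancement were left undetermined.

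Later work addressed the phase-biased supercurrent with particle loss [8] or with an attached electron reservoir [9]. Earlier, MAR had been calculated for a quantum dot coupled to a normal lead [10]. Without loss, Averin and Bardas derived a kinetic equation for the Andreev levels of a nearly ballistic contact [11]. Relaxation of these levels toward thermal equilibrium gives a large low-bias conductance at finite temperature [11,12], and a current maximum in junctions with a normal region [13]. Kalenkov and Zaikin recently developed the lossless low-bias theory at arbitrary transparency [14]. These works do not give the low-bias current of the lossy contact.

In this work, we solve the model of Ref. [7] analytically. We adapt the ladder description of MAR [2,3] to include loss and obtain three results. The first is the zero-bias conductance in closed form for all tunneling amplitudes and loss rates, Eq. (19). It changes sign at strong loss. The second is the whole low-bias current-voltage curve in the weak-loss limit, Eq. (24). It shows that an arbitrarily weak loss induces a DC current comparable to the critical current. The third is the weak-tunneling current, Eqs. (26) and (28), which identifies what the golden-rule formula omits.

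Section II defines the model, and Sec. III derives the exact current. The conductance is calculated in Sec. IV. Sections V and VI treat weak loss and weak tunneling, and Sec. VII concludes. The limits are justified in the Appendices.

## II. Model of the lossy contact

We set $\hbar=e=k_B=1$. Two BCS reservoirs $i=L,R$ have gap $\Delta$, temperature $T$, and chemical potentials $\pm V/2$, with $V>0$. Their normal density of states is a constant, $1/(\pi W)$. The fields $\psi_{i\sigma}$ at the two contact points are coupled by

$$H_{\rm tun}=-\tau\sum_\sigma\big(\psi^\dagger_{R\sigma}\psi_{L\sigma}+{\rm H.c.}\big),\tag{1}$$

and particles are removed at the same points:

$$\frac{d\hat\rho}{dt}=-i[H,\hat\rho]+\gamma\sum_{i,\sigma}\Big(\psi_{i\sigma}\hat\rho\,\psi^\dagger_{i\sigma}-\tfrac12\{\psi^\dagger_{i\sigma}\psi_{i\sigma},\hat\rho\}\Big).\tag{2}$$

The observable is the time average $I$ of the tunneling current $i\tau\sum_\sigma\langle\psi^\dagger_{R\sigma}\psi_{L\sigma}-{\rm H.c.}\rangle$, called the conserved current in Ref. [7].

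We use $\lambda=\tau/W>0$ and $g=\gamma/2W>0$, together with

$$B=1+g^2+\lambda^2,\qquad p=1-g^2+\lambda^2,\qquad q=1-g^2-\lambda^2,\qquad \Omega=\sqrt{B^2-4g^2}=\sqrt{q^2+4\lambda^2}.\tag{3}$$

In the normal state, $I=\alpha G_0V$, with $G_0=1/\pi$ and $\alpha=4\lambda^2(1+g)/(B+2g)^2$ [7]. Energies are measured in units of $\Delta$, which we restore in the final results.

## III. Keldysh formalism and exact current

### A. Loss as an infinite-temperature bath

A gauge transformation moves the voltage into the tunneling term. Let $\Psi=(\psi_{L\uparrow},\psi^\dagger_{L\downarrow},\psi_{R\uparrow},\psi^\dagger_{R\downarrow})^T$, with Pauli matrices $\sigma_{x,y,z}$ acting on the Nambu index and $\rho_{x,y,z}$ on the reservoir index. Then

$$H_{\rm tun}=-\tau\Psi^\dagger\hat n\Psi,\qquad \hat n=\rho_x\sigma_z\cos\varphi-\rho_y\sin\varphi,\qquad\varphi=Vt.\tag{4}$$

Here $\hat n^2=1$, and the current operator is $\partial_\varphi H_{\rm tun}$.

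The Andreev amplitude $a(\omega)$ is the root of $a+1/a=2\omega$ with $|a|<1$ outside the gap. Inside the gap, $a=e^{-i\chi}$ with $\omega=\cos\chi$ and $0\le\chi\le\pi$. Up to the sign convention for $\Delta$, the contact Green's functions [7,15] are

$$[\mathcal G^R]^{-1}=iW\Big[\frac{1-a\sigma_x}{1+a\sigma_x}+K\Big],\qquad \mathcal G^K=-2iW\,\mathcal G^R\Big[\frac{w}{|1+a\sigma_x|^2}+g\sigma_z\Big]\mathcal G^A.\tag{5}$$

We have defined $K=g-i\lambda\hat n$, $w=(1-|a|^2)F$, and $F=\tanh(\omega/2T)$. Functions of $\omega$ act as convolutions in time.

The current is $(i\tau/2)\,{\rm tr}[\partial_\varphi\hat n\,\mathcal G^K(t,t)]$. As in Ref. [7], contributions at the same frequency of the original gauge, $E=\omega+V\rho_z\sigma_z/2$, are added before integrating.

The matrix $\Pi=\rho_y\sigma_x$ commutes with $\hat n$, $\sigma_x$, and $E$, but anticommutes with $\sigma_z$. The term $g\sigma_z$ in Eq. (5) thus drops out of the trace. A bath with equal loss and gain rates would give no such term. Hence, although the loss acts as an empty third terminal [16], **its effect on the current is that of a bath at infinite temperature.**

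Conjugation by $\rho_z$, combined with $\varphi\to\varphi+\pi$, exchanges the blocks $\Pi=\pm1$. They carry equal DC currents, so we keep $\Pi=-1$ and double the result. A similar block decomposition is used for the lossless contact in Ref. [14].

### B. Ladder of Andreev reflections

The retarded function factorizes as

$$\mathcal G^R=-\frac iW(1+K)^{-1}(1-a\sigma_xS)^{-1}(1+a\sigma_x),\qquad S=\frac{1-K}{1+K}=\kappa\,(c+is\hat n),\tag{6}$$

where

$$\kappa=\sqrt{\frac{B-2g}{B+2g}}<1,\qquad c=\frac q\Omega,\qquad s=\frac{2\lambda}\Omega,\qquad D\equiv s^2=1-c^2.\tag{7}$$

The contact therefore scatters like a lossless one of transparency $D$, with an attenuated Andreev amplitude $b=\kappa a$.

By Eqs. (5) and (6), the current is the average of $\lambda\,\phi^\dagger(\partial_\varphi\hat n)\phi$, where $\phi=(1+K)^{-1}\psi$ and $\psi=\xi+a\sigma_xS\psi$. The sources $\xi$ are mutually incoherent and have weight $w(\omega)$. From now on, $\langle\cdots\rangle$ denotes the sum over sources with these weights, which are negative for $\omega<-1$.

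In the block $\Pi=-1$, take $|+\rangle=(1,0,0,-i)^T/\sqrt2$ and $|-\rangle=\sigma_x|+\rangle$. Then $i\hat n|+\rangle=-e^{-i\varphi}|-\rangle$ and $i\hat n|-\rangle=e^{i\varphi}|+\rangle$. Call the two components of $\psi$, in this order, $u$ and $d$. They form a ladder of *rungs* at frequencies spaced by $V$, joined by *links*.

On the link at $E$, the amplitudes $u(E-V/2)$ and $d(E+V/2)$ scatter into $u'(E-V/2)$ and $d'(E+V/2)$. On each rung, they undergo Andreev reflection:

$$\begin{aligned}\text{link:}&\quad u'=cu+sd,&& d'=cd-su,\\ \text{rung:}&\quad d=bu'+\xi_d,&& u=bd'+\xi_u.\end{aligned}\tag{8}$$

Applying $(1+K)^{-1}$ on a link gives $I=\pi^{-1}\int dE\,\mathcal J(E)$, with

$$\mathcal J=\frac{2\lambda}{(B+2g)^2}\,{\rm Re}\big\langle[(1+g)u+\lambda d]^*[(1+g)d-\lambda u]\big\rangle.\tag{9}$$

The half-ladders above and below a link impose $d=r_+d'+\zeta_+$ and $u=r_-u'+\zeta_-$. The $\zeta_\pm$ are independent sources, and we write their weights as $(1-|r_\pm|^2)f_\pm$. Appendix A shows that

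$$r_\pm(E)=b^2M\big(r_\pm(E\pm V)\big),\qquad M(r)=\frac{c-r}{1-cr},\tag{10}$$

$$f_\pm(E)=\theta_\pm f_\pm(E\pm V)+(1-\theta_\pm)\tilde F.\tag{11}$$

Here $b$ and $\tilde F$ are evaluated at $E\pm V/2$, and

$$\tilde F=\frac{1-|a|^2}{1-|b|^2}F,\qquad \theta_\pm=\frac{|b|^2\big[1-|M(r_\pm(E\pm V))|^2\big]}{1-|r_\pm(E)|^2}\le|b|^2.\tag{12}$$

The current is then

$$I=\frac1\pi\int dE\,\frac{(1-|r_+|^2)f_+\,j(r_-)-(1-|r_-|^2)f_-\,j(r_+)}{|1-c(r_++r_-)+r_+r_-|^2},\tag{13}$$

$$j(r)=\frac{D}{2(B+2g)}\Big[p\,(1-|r|^2)-g\Omega\,(c-2\,{\rm Re}\,r+c|r|^2)\Big].\tag{14}$$

These formulas hold for all $V$, $T$, $\tau$, and $\gamma$. The integrand is even in $E$. For normal reservoirs, $r_\pm=0$ and $j=\alpha/2$, which recovers $I=\alpha G_0V$.

The map $M$ is an isometry of the unit disk in the hyperbolic metric, and multiplication by $b^2$ contracts distances by a factor of at most $|b|^2$. Both recursions therefore converge at least as fast as $\kappa^{2n}$, at every voltage. No artificial broadening is needed.

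## IV. Zero-bias conductance

### A. Closed form

The distribution $\tilde F$ vanishes inside the gap and rises continuously from the gap edges. Only $|E|>1$ then contributes to $G=\lim_{V\to0}I/V$. For $E>1$, define

$$x=\frac{1+b^2}{1-b^2},\qquad \varepsilon(x)=\sqrt{1-D+Dx^2}.\tag{15}$$

Let $\hat r(E)$ be the fixed point of $r\mapsto b^2M(r)$ in the disk, and let primes denote $d/dE$. Appendix B gives, to first order in $V$,

$$f_+-f_-=V\varepsilon\tilde F',\qquad r_+-r_-=\frac{V\hat r'}{\varepsilon},$$

together with

$$\frac{1-\hat r^2}{1-2c\hat r+\hat r^2}=\frac x\varepsilon,\qquad k\equiv\frac{j(\hat r)}{1-\hat r^2}=\frac{D\,(p-gq/x)}{2(B+2g)}.\tag{16}$$

The integrand of Eq. (13) becomes $V(x/\varepsilon)^2(\varepsilon k\tilde F'-\tilde Fk'/\varepsilon)$. At any temperature, therefore,

$$\frac G{G_0}=\frac D{B+2g}\int_1^\infty dE\left[\frac{x(px-gq)}{\varepsilon}\tilde F'-\frac{gq}{\varepsilon^3}\tilde Fx'\right].\tag{17}$$

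At $T=0$, we have $\tilde F=(B-2gx)/(B-2g)$. As $E$ increases, $x$ falls from $B/2g$ to 1, so

$$\frac G{G_0}=\frac D{\Omega^2}\int_1^{B/2g}dx\left[\frac{2gx(px-gq)}{\varepsilon}+\frac{gq(B-2gx)}{\varepsilon^3}\right].\tag{18}$$

The antiderivatives needed are

$$\int\frac{x^2dx}\varepsilon=\frac{x\varepsilon-(c^2/s)\ln(sx+\varepsilon)}{2s^2},\qquad\int\frac{x\,dx}\varepsilon=\frac\varepsilon{s^2},\qquad\int\frac{dx}{\varepsilon^3}=\frac x{c^2\varepsilon},\qquad\int\frac{x\,dx}{\varepsilon^3}=-\frac1{s^2\varepsilon}.$$

With $\ell=\sqrt{g^2+\lambda^2}$, the endpoint values are $\varepsilon(1)=1$ and $\varepsilon(B/2g)=\ell/g$. Using $B=1+\ell^2$ and $q=1-\ell^2$, the last three integrals combine into a single term, and we find

$$\boxed{\;\frac G{G_0}=\frac p{\Omega^2}\left[\frac{B\ell}{2g}-g-\frac{gq^2}{2\lambda\Omega}\ln\frac{\lambda B+\ell\Omega}{g(2\lambda+\Omega)}\right]-\frac{4g\lambda^2}{\Omega^2}\,\frac{1-\ell}{1+\ell}\;}\tag{19}$$

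The case $q=0$ follows by continuity. Equation (19) is exact and does not depend on $\Delta$.

### B. Weak and strong loss

At fixed $\tau$, the weak-loss limit of Eq. (19) is

$$G/G_0=\tau/\gamma+O(g\ln g).\tag{20}$$

The conductance of this single channel thus exceeds $G_0$ without bound. When $g$ and $\lambda$ are both small, it depends only on $y=2\tau/\gamma$:

$$\frac G{G_0}\simeq\frac12\Big[\sqrt{1+y^2}-\frac{{\rm arsinh}\,y}y\Big]=\frac{y^2}3-\frac{y^4}{10}+\dots\tag{21}$$

For strong loss at fixed $\tau$, put $x=g\eta$ in Eq. (18). Then $\varepsilon\to1$, and

$$\frac G{G_0}\simeq\frac{4\lambda^2}{g^2}\int_0^{1/2}(4\eta-2\eta^2-1)\,d\eta=-\frac{4\tau^2}{3\gamma^2}.\tag{22}$$

**For every tunneling amplitude, a sufficiently strong loss makes the low-bias current flow against the voltage.** This negative conductance is larger in magnitude than the normal-state value $\alpha\simeq4\lambda^2/g^3$.

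For $\lambda\to0$ at fixed $g$, Eq. (18) gives

$$\frac G{G_0}\simeq\lambda^2\,\frac{1+3g+9g^2-g^3}{3g^2(1+g)^3}.\tag{23}$$

In this limit the sign changes once, at $g\approx9.33$, or $\gamma/W\approx18.7$.

## V. Current peak in the weak-loss limit

The divergence in Eq. (20) signals a small voltage scale. Fix $T$ and $\tau\ne W$, so that $D\to4\lambda^2/(1+\lambda^2)^2<1$ as $\gamma\to0$. Let $\gamma$ and $V$ tend to zero at fixed $\beta$. Appendix C proves that

$$\boxed{\;I\to\frac{2\Delta}\pi\tanh\!\Big(\frac\Delta{2T}\Big)\,e^{-\beta}\int_0^1dx\,\frac{Dx\,\sinh\beta x}{\sqrt{1-D+Dx^2}},\qquad\beta=\frac{\gamma}{\tau}\frac{D\Delta}{V}\;}\tag{24}$$

This limit includes MAR of all orders. At large $\beta$ and $T=0$, it gives $I=G_0(\tau/\gamma)V$, in agreement with the separate calculation leading to Eq. (20). At small $\beta$, the current falls as $\gamma/V$.

**The curve has exactly one maximum.** It is proportional to

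$$h(\beta)=\int_{-1}^1\frac{d\varepsilon}{dx}\,e^{-\beta(1-x)}dx,$$

which is positive and vanishes at $\beta=0$ and $\beta=\infty$. The function

$$e^\beta\frac{dh}{d\beta}=-\int_{-1}^1(1-x)\frac{d\varepsilon}{dx}\,e^{\beta x}dx$$

is strictly decreasing in $\beta$, because $x\,d\varepsilon/dx\ge0$. It therefore has a single zero. At voltages above the peak, the differential conductance is negative.

**The height of the peak is set by the critical current.** The lossless contact has $I_c=\Delta(1-\sqrt{1-D})$ at $T=0$ [17]. At this temperature, Eq. (24) states that $I/I_c$ is the mean of $(2/\pi)e^{-\beta}\sinh\beta x$ over a probability density on $[0,1]$ proportional to $x[1+x^2D/(1-D)]^{-1/2}$.

The ratio of this density at a larger $D$ to that at a smaller $D$ decreases with $x$. Since $\sinh\beta x$ increases with $x$, the mean decreases with $D$. The limits $D\to1$ and $D\to0$ therefore bound it:

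$$\frac{(1-e^{-\beta})^2}{\pi\beta}\le\frac I{I_c}\le\frac2\pi\,\frac{\beta-1+(\beta+1)e^{-2\beta}}{\beta^2}.\tag{25}$$

The two bounds reach their maxima near $\beta=1.26$ and $\beta=1.34$, and give

$$0.129<I_{\max}/I_c<0.178.$$

Reducing the loss moves the peak toward zero voltage but does not lower it.

Equation (24) has a simple interpretation. With $x=\cos\varphi$, the Andreev levels lie at $\pm\Delta\varepsilon(x)$. They leave the continuum at $\varphi=0$ with a population difference $\tanh(\Delta/2T)$. The loss drives this difference to zero at the rate $\beta V\sin\varphi$, which gives the factor $e^{-\beta(1-x)}$. The supercurrent is thus larger in the first half of each Josephson cycle than in the second, and a DC part remains.

This is the kinetic equation of Ref. [11], with relaxation toward infinite temperature in place of thermal equilibrium. The difference matters: at $T=0$, thermal relaxation would leave the levels in their ground state and produce no such peak.

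## VI. Origin of the step in the weak-tunneling limit

We now take $\lambda\to0$ first, at fixed $g\ne1$. The leading term of Eq. (13) is (Appendix D)

$$I=\frac{2\lambda^2}\pi\int dE\,\mathcal A(\omega_+)\mathcal A(\omega_-)\big[F_{\rm eff}(\omega_+)-F_{\rm eff}(\omega_-)\big],\qquad\omega_\pm=E\pm\frac V2.\tag{26}$$

With $z=(1-a)/(1+a)$, the two functions are

$$\mathcal A=\frac12\sum_\pm{\rm Re}\frac1{z^{\pm1}+g},\qquad F_{\rm eff}=\frac F{2\mathcal A}\sum_\pm\frac{{\rm Re}\,z^{\pm1}}{|z^{\pm1}+g|^2}.\tag{27}$$

The function $\mathcal A$ is the broadened local density of states, in units of the lossless normal-state value. Equation (26) thus has the golden-rule form of Ref. [7], but with $F_{\rm eff}$ in place of $F$.

The two distributions differ qualitatively. At $T=0$, $F$ jumps at the Fermi level, where $\mathcal A$ is small for weak loss. In contrast, $F_{\rm eff}$ vanishes throughout the gap and rises just outside it, where $\mathcal A$ is of order $1/g$. Using $F$ gives $G/G_0=4\lambda^2g^2/(1+g^2)^2$, which for small $g$ underestimates Eq. (23) by the factor $12g^4$.

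For $T=0$ and $g\to0$ at fixed $v=V/(2g^2\Delta)$, Eq. (26) tends to

$$I=\frac{2\lambda^2\Delta}\pi P(v),\qquad P(v)=\int_0^\infty dy\,\mathsf a(y)\,\mathsf a(y-v)\,[\mathsf f(y)-\mathsf f(y-v)].\tag{28}$$

For $y>0$, $\mathsf a=1/(1+\sqrt y)$ and $\mathsf f=1-\mathsf a$. For $y<0$, $\mathsf a=1/(1-y)$ and $\mathsf f=0$. The function $P$ is positive. It starts as $v/3$ and decays slowly, as $2v^{-1/2}\ln v$.

The current therefore rises to a value of order $\lambda^2\Delta$ within a voltage of order $\gamma^2\Delta/W^2$. This rise has the properties of the step described in Ref. [7]: it lies at $V\approx0$, is sharp for weak loss, and broadens as $\gamma$ grows. It occurs at order $\tau^2$, where a particle crosses the contact only once, so it is not a MAR effect. For $\tau/W=0.01$ and $\gamma/W=0.1$, Eq. (21) shows that all higher orders change its initial slope by only about 1%.

Equation (26) also explains the negative conductance, since it gives $G\propto\int\mathcal A^2\,dF_{\rm eff}$. For strong loss, $F_{\rm eff}$ rises from the gap edge and then falls to $1/(1+g)$. The density of states now has a minimum at the edge, so the falling part has the larger weight.

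Negative conductance caused by nonequilibrium quasiparticles is known for junctions whose electrodes differ in gap or distribution [18,19]. Here it occurs in a mirror-symmetric contact, and the power is supplied by the loss process.

## VII. Discussion and conclusions

The loss attenuates each Andreev reflection and drives the subgap states toward infinite temperature. These two effects determine the low-bias enhancement observed numerically in Ref. [7].

For weak loss, the enhancement is a peak whose height does not vanish with $\gamma$. It lies at $V\sim\gamma D\Delta/\tau$ when $\gamma\ll\tau$, and at $V\sim\gamma^2\Delta/W^2$ when $\tau\ll\gamma\ll W$. At a fixed voltage, varying $\gamma$ sweeps the system through the peak, which gives a nonmonotonic dependence on the loss. The conductance, Eq. (19), connects both regimes to the strong-loss regime of reversed current.

The results assume mean-field reservoirs with a constant density of states, and equal, spin-independent loss at the two contact points. They concern the tunneling current. The rates of change of the reservoir populations contain the loss currents in addition. The limit in Eq. (24) is taken at fixed $D<1$, and so excludes the Landau-Zener regime $1-D\lesssim V/\Delta$ [3,14].

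A setup like that of Ref. [6], with reduced transparency, could test whether the peak moves with the loss rate at constant height. Unequal or spin-selective loss breaks the symmetry used in Sec. III A and remains to be studied.

## Appendix A: Elimination of the half-ladders

Inserting $d=r_+d'+\zeta_+$ into the link equations (8) gives

$$u'=M(r_+)\,u+\frac{s\,\zeta_+}{1-cr_+}.\tag{A1}$$

Because $1-|M(r)|^2=s^2(1-|r|^2)/|1-cr|^2$, the last term has weight $(1-|M(r_+)|^2)f_+$.

Apply Eq. (A1) on the link $E+V$ and insert it into the equations of the rung $E+V/2$. With $M=M(r_+(E+V))$, this yields Eq. (10) and

$$(1-|r_+(E)|^2)f_+(E)=|b|^2(1-|M|^2)f_+(E+V)+(1+|b|^2|M|^2)\,w.$$

Equation (11) follows from $w=(1-|b|^2)\tilde F$ and the identity

$$1-|b|^4|M|^2=|b|^2(1-|M|^2)+(1-|b|^2)(1+|b|^2|M|^2).\tag{A2}$$

The lower half-ladder is treated in the same way, with $s\to-s$. Each $f_\pm$ is a weighted average of $\tilde F$, so $|f_\pm|\le1$.

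With both half-ladders attached, the solution on a link is

$$u=\frac{(1-cr_+)\zeta_-+sr_-\zeta_+}{\mathcal N},\qquad d=\frac{(1-cr_-)\zeta_+-sr_+\zeta_-}{\mathcal N},\tag{A3}$$

where $\mathcal N=1-c(r_++r_-)+r_+r_-=(1-cr_+)[1-M(r_+)r_-]$.

For the source $\zeta_+$, the two brackets in Eq. (9) are $\lambda(1+r_-/\kappa)$ and $1+g-(1-g)r_-/\kappa$, each multiplied by $\zeta_+/\mathcal N$. For $\zeta_-$, they are exchanged, $r_-$ is replaced by $r_+$, and one sign is reversed. This gives Eq. (13) with

$$j(r)=\frac{2\lambda^2}{(B+2g)^2}\Big[1-|r/\kappa|^2+g\,|1+r/\kappa|^2\Big].\tag{A4}$$

This equals Eq. (14), because $p\pm gq=(1\mp g)(B\pm2g)$.

The upward flux through a link is

$$\Phi_{\rm link}=\langle|u|^2-|u'|^2\rangle=\frac{(1-|M(r_+)|^2)(1-|r_-|^2)}{|1-M(r_+)r_-|^2}\,(f_--f_+).\tag{A5}$$

The prefactor lies in $[0,1]$.

Finally, $b(-\omega)=-b(\omega)^*$, and $\tilde F$ is odd. Hence $r_-(-E)=r_+(E)^*$ and $f_-(-E)=-f_+(E)$, so $\mathcal J$ is even. This symmetry exchanges the sources at $\omega>1$ with those at $\omega<-1$.

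## Appendix B: Expansion in the voltage

Fix $g>0$ and let $\omega_n=E\pm(n+\frac12)V$. Iterating Eq. (11) gives

$$f_\pm-\tilde F(E)=\sum_{n\ge0}\vartheta_n\,[\tilde F(\omega_n)-\tilde F(E)],\qquad0\le\vartheta_n\le\kappa^{2n},\tag{B1}$$

where $\vartheta_n$ is $1-\theta_\pm$ for rung $n$, times the product of $\theta_\pm$ over the preceding rungs.

For $r_\pm$, start with all rungs set to $b(E)$, which gives $\hat r(E)$. Restoring the true values one rung at a time gives

$$r_\pm-\hat r(E)=\sum_{n\ge0}h_n\,[b^2(\omega_n)-b^2(E)],\qquad|h_n|\le{\rm const}\times\kappa^{2n}.\tag{B2}$$

The bound follows from the contraction property, since the hyperbolic and Euclidean metrics are equivalent on $|r|\le\kappa^2$.

The functions $\tilde F$ and $b^2$ have only square-root singularities. They are absolutely continuous, with integrable derivatives. Their difference quotients therefore converge in $L^1(dE)$, and the $n$th bracket has $L^1$ norm $O((n+1)V)$. The coefficients $\vartheta_n$ and $h_n$ converge pointwise. Both series, divided by $V$, thus converge in $L^1$.

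The integrand $\mathcal J$ is a smooth function of $(r_\pm,f_\pm)$ on a compact set, and it vanishes when $r_+=r_-$ and $f_+=f_-$. We may therefore expand under the integral. Inside the gap, $\tilde F=\tilde F'=0$, and the first-order term vanishes.

For $E>1$, the map $r\mapsto b^2M(r)$ has derivative $-\theta$ at $\hat r$, where $\theta=b^2s^2/(1-c\hat r)^2$ is also the limit of $\theta_\pm$. Thus $\vartheta_n\to(1-\theta)\theta^n$ and $h_n\to M(\hat r)(-\theta)^n$. We also have $(b^2)'M(\hat r)=(1+\theta)\hat r'$. Summing the series gives

$$f_+-f_-\simeq V\tilde F'\,\frac{1+\theta}{1-\theta},\qquad r_+-r_-\simeq V\hat r'\,\frac{1-\theta}{1+\theta}.\tag{B3}$$

For $c\neq0$, the fixed-point equation reads $b^2=\hat r(1-c\hat r)/(c-\hat r)$. It implies

$$x=\frac{c(1-\hat r^2)}{c-2\hat r+c\hat r^2},\qquad\frac{1+\theta}{1-\theta}=\frac{c(1-2c\hat r+\hat r^2)}{c-2\hat r+c\hat r^2}=\sqrt{c^2+s^2x^2}.\tag{B4}$$

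The last equality follows from

$$(1-2cr+r^2)^2=(c-2r+cr^2)^2+s^2(1-r^2)^2.$$

Equations (B3), (B4), and (14) give Eq. (16). For $c=0$, we have $\hat r=0$, $\theta=b^2$, and $\varepsilon=x$, and Eq. (16) holds directly.

## Appendix C: Weak-loss limit

Write $\kappa^2=e^{-\nu V}$. Since $\nu V\simeq4g/B$, the limit of Sec. V is $\nu\to\beta/s$, with $0<|c|<1$. Fix a small $\delta>0$. Below, $o(1)$ refers to $V\to0$ at fixed $\delta$, and the constants in $O(\cdot)$ do not depend on $\delta$ or $V$. By symmetry, it suffices to integrate over $E>0$ and double the result.

### 1. Continuum

For $E>1+\delta$, repeat the estimates (B1) and (B2), stopping the downward iteration at $1+\delta/2$. The contraction factor is then at most $a(1+\delta/2)^2<1$, uniformly in $g$. The remainder is exponentially small in $(E-1-\delta/2)/V$. This region contributes $o(1)$ to the current.

### 2. Gap edge

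Near $b=1$, the fixed point

$$\hat r=\frac{2cb^2}{1+b^2+\sqrt{(1+b^2)^2-4c^2b^2}}$$

is analytic in $b$. At $b=1$ it equals $r_*=c/(1+s)$, which lies strictly inside the disk and obeys $M(r_*)=r_*$. The curve $\hat r(\omega)$ thus has hyperbolic length $O(\sqrt\delta)$ for $|\omega-1|\le4\delta$.

Let $e(E)$ be the hyperbolic distance between $r_+(E)$ and $\hat r(E+V/2)$. The contraction property gives

$$e(E)\le|b|^2\big[e(E+V)+{\rm dist}\big(\hat r(E+3V/2),\hat r(E+V/2)\big)\big].$$

Iterate this up to $E=1+3\delta$, where $e$ is bounded as $V\to0$. The product of the factors $|b|^2$ between $1+2\delta$ and $1+3\delta$ is $o(1)$. The increments add up to at most the length of the curve. Hence

$$r_+=r_*+O(\sqrt\delta)+o(1)\qquad\text{for }|E-1|\le2\delta.\tag{C1}$$

Next take $|E-1|\le\delta$ in Eq. (B1). The rungs above $1+2\delta$ have total weight $o(1)$. On the other rungs, Eqs. (A2) and (C1) give $\vartheta_n\le{\rm const}\times(1-|b|^2)$, while

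$$(1-|b|^2)\,|F-\tilde F|\le1-\kappa^2\le\nu V.$$

There are $O(\delta/V)$ such rungs, and on them $F=F(1)+O(\delta)$. Therefore

$$f_+=F(1)+O(\delta)+o(1).\tag{C2}$$

By Eq. (C1), $|\mathcal N|$ is bounded below near the edge. The amplitudes (A3) are then bounded, and the region $|E-1|\le\delta$ contributes $O(\delta)$ to the current.

### 3. Inside the gap

By the symmetry of Appendix A, the remaining contribution equals

$$\frac2\pi\int_{-1+\delta}^{1-\delta}\mathcal J\,dE,$$

evaluated with the sources at $\omega>1$ only. These sources have positive weights. Inside the gap they give $f_-=0$, so $-1\le\Phi_{\rm link}\le0$.

**Intensities.** For a pair $(y_1,y_2)$ of up- and down-moving amplitudes, define

$$N=\langle|y_1|^2+|y_2|^2\rangle,\qquad\Phi=\langle|y_1|^2-|y_2|^2\rangle,\qquad Z=Z_1+iZ_2=2\langle y_1^*y_2\rangle.$$

Positivity of the weights gives $|Z|\le N$.

For the rung at $\omega=\cos\chi$, we use three pairs. The pair $(u,u')$ just above it carries the superscript $\uparrow$, and the pair $(d',d)$ just below it carries $\downarrow$. The pair $(b^{1/2}d',b^{1/2}u')$ carries no superscript. The rung equations, with $\eta=\nu V/2$, read

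$$N^{\uparrow,\downarrow}=N\cosh\eta\mp\Phi\sinh\eta,\qquad\Phi^{\uparrow,\downarrow}=\Phi\cosh\eta\mp N\sinh\eta,\qquad Z^{\uparrow,\downarrow}=e^{\pm i\chi}Z.\tag{C3}$$

The link equations are $d'=(cu'-u)/s$ and $d=(u'-cu)/s$. They give

$$X^\uparrow(\omega)=\begin{cases}+X^\downarrow(\omega+V)&\text{for }X=\Phi\text{ and }X=N-cZ_1,\\-X^\downarrow(\omega+V)&\text{for }X=Z_2\text{ and }X=cN-Z_1.\end{cases}\tag{C4}$$

**A uniform bound.** Equations (C3) and (C4) imply

$$2N\sinh\eta=\Phi^\uparrow(\omega-V)-\Phi^\uparrow(\omega).$$

Since $\Phi^\uparrow$ is a link flux, $|\Phi^\uparrow|\le1$, and integration gives $\int_{-1}^1N\,d\omega\le2/\nu$. Along a subsequence, $N$ and $Z$ therefore converge weakly to measures. The fluxes $\Phi$ and $\Phi_{\rm link}$ converge weakly to the same bounded function.

At $g=0$, the quadratic form in Eq. (9) equals $-\frac12(|u|^2-|u'|^2)$. For $g>0$, the coefficients differ by $O(g)$. The bound on $N$ thus allows us to replace $\mathcal J$ by $-\Phi/2$ under the integral.

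**Limiting equations.** Multiply Eq. (C4) by a smooth test function of $\omega+V/2$ with compact support in $(-1,1)$, integrate, and expand the test function in $V$. The bound on $N$ controls the remainders. With primes denoting $d/d\omega$, the four relations become

$$\begin{aligned}\Phi'&=-\nu N,&(N-c\omega Z_1)'&=-\nu\Phi+2c\sin\chi\,Z_2/V,\\ 2\omega Z_2/V&=(Z_1\sin\chi)',&cN&=\omega Z_1,\end{aligned}\tag{C5}$$

up to terms of order $V$ in the sense of distributions.

On $(0,1)$, eliminate $Z_2/V$ and $Z_1$, and let $V\to0$. There, $Z_2\to0$ and

$$\Phi'=-\nu N,\qquad(mN)'-\tfrac12m'N=-\nu\Phi,\qquad m=1-\frac{c^2}{\omega^2}.\tag{C6}$$

**Solution.** The relations $cN=\omega Z_1$ and $|Z_1|\le N$ force $N=0$ for $|\omega|<|c|$. Equation (C6) then gives $\Phi=0$ on $(0,|c|)$. Since $\Phi$ is nonincreasing and nonpositive, it vanishes on all of $(-1,|c|)$.

On $(|c|,1)$, Eq. (C6) is a regular differential system. Put $\omega=\varepsilon(x)$ and $Q=\sqrt m\,N$. Using $d\omega/\sqrt m=s\,dx$ and $\nu s=\beta$, we obtain

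$$\frac{dQ}{dx}=-\beta\Phi,\qquad\frac{d\Phi}{dx}=-\beta Q.\tag{C7}$$

Thus $Q$ is bounded, and $mN=\sqrt m\,Q$ is continuous at the turning point $\omega=|c|$. Because $m'(|c|)\ne0$, the second equation in (C6) excludes a point mass of $N$ there. The first equation then makes $\Phi$ continuous, so $\Phi=0$ at $x=0$. Hence

$$Q=Q_0\cosh\beta x,\qquad\Phi=-Q_0\sinh\beta x.$$

**Boundary condition.** On $(1-\delta,1)$, Eqs. (A1), (C1), and (C2) give

$$\langle|u'-r_*u|^2\rangle=(1-r_*^2)F(1)+O(\sqrt\delta)+o(1).$$

The left-hand side equals $\frac12(1+r_*^2)(N-cZ_1-s\Phi)^\uparrow$, and $(1-r_*^2)/(1+r_*^2)=s$. By Eq. (C5), $(N-cZ_1)^\uparrow$ converges weakly to $s^2N$.

Letting $V\to0$ and then $\delta\to0$ gives $Q-\Phi=2F(1)$ at $x=1$. Therefore $Q_0=2F(1)e^{-\beta}$. The limit does not depend on the subsequence, and

$$I\to-\frac1\pi\int_{|c|}^1\Phi\,d\omega=\frac2\pi F(1)\,e^{-\beta}\int_0^1\frac{d\varepsilon}{dx}\sinh\beta x\,dx.$$

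This is Eq. (24).

## Appendix D: Weak-tunneling limit

For $\lambda\to0$ and $g\neq1$, we have $c\to{\rm sgn}(1-g)$ and $M(r)\to c$. Then

$$r_\pm\to cb^2,\qquad(1-|r_\pm|^2)f_\pm\to(1+|b|^2)w,\qquad\mathcal N\to[1-b^2(\omega_+)][1-b^2(\omega_-)].$$

In this limit $cb=a(1-g)/(1+g)$, so $1/(z^{\pm1}+g)=(1\pm a)/[(1+g)(1\mp cb)]$. Using this and Eq. (A4), we find

$$\frac{(1+|b|^2)w}{|1-b^2|^2}=(1+g)^2\mathcal AF_{\rm eff},\qquad\frac{j(cb^2)}{|1-b^2|^2}=\frac{2\lambda^2}{(1+g)^2}\mathcal A.$$

Substitution into Eq. (13) gives Eq. (26).

At $T=0$ and $\omega>1$, set $C=\omega/\sqrt{\omega^2-1}$. Then

$$\mathcal A=\frac{C+g}{1+g^2+2gC},\qquad F_{\rm eff}=1-\frac g{1+g^2+2gC}\Big(2C-\frac{1-g^2}{C+g}\Big).$$

With $\omega=1+2g^2y$, we have $z^2/g^2\to y$. Equation (27) then gives $2g\mathcal A\to\mathsf a(y)$ and $F_{\rm eff}\to\mathsf f(y)$ for both signs of $y$.

It remains to justify taking the limit under the integral. The bounds $\mathcal A\le1/g$ and $|F_{\rm eff}|\le1$ hold at all frequencies. For $\omega>1$ and $g\le1/2$, we also have $\mathcal A\le2C$ and $|dF_{\rm eff}/dC|\le4g$.

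At fixed $v$, the rescaled integrand is therefore bounded by a constant for $y<2v$, and by a constant times $y^{-5/2}$ for $2v<y<g^{-2}$. The range $y>g^{-2}$ contributes $O(gV)$ to $I/\lambda^2$. Dominated convergence gives Eq. (28).
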